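\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the rigidity of proper holomorphic\\ mappings between Hua domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tu and Wang classified the biholomorphisms between Hua domains and proved that, under a codimension condition, every proper holomorphic mapping between equidimensional Hua domains is biholomorphic. We give a short, self-contained proof of both theorems. The main step compares two Fourier coefficients of a vector field tangent to the boundary, and shows that biholomorphisms preserve the base. It needs neither the Wong--Rosay theorem, nor a description of the weakly pseudoconvex points, nor prior results on complex ellipsoids.
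\end{abstract}

\section{Introduction}

Fix positive integers $n_1,\dots,n_r$ and positive real numbers $p_1,\dots,p_r$. Put $|\mathbf n|=\sum n_j$ and
\[
P(w)=\sum_{j=1}^r\|w_j\|^{2p_j},\qquad w=(w_1,\dots,w_r)\in\C^{n_1}\times\dots\times\C^{n_r}.
\]
The domain $\{P<1\}$ is called a generalized complex ellipsoid. Naruki \cite{N} solved the equivalence problem for these domains, and Kodama \cite{K} described their automorphisms.

Hua domains are families of such ellipsoids over a symmetric base. Let $\Omega\subset\C^d$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with genus $g$ and Bergman kernel $K$. Its generic norm is $N(z,\bar\xi)=(\operatorname{vol}(\Omega)K(z,\bar\xi))^{-1/g}$, and we write $N(z)=N(z,\bar z)$. The \emph{Hua domain} and its \emph{base} are
\[
H=H_\Omega(\mathbf n;\mathbf p)=\{(z,w)\in\Omega\times\C^{|\mathbf n|}:P(w)<N(z)\},\qquad M=\Omega\times\{0\}.
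\]
We allow $r=0$, in which case $H=\Omega$. We say that $H$ is in \emph{standard form} if at most one $p_j$ equals $1$, and none does when $\Omega$ has rank one. This can always be arranged by regrouping the variables.

For $\varphi\in\operatorname{Aut}(\Omega)$, $z_0=\varphi^{-1}(0)$ and unitary maps $U_j$, the mappings
\[
(z,w)\longmapsto\Bigl(\varphi(z),\ \Bigl(\frac{N(z_0)^{1/(2p_j)}}{N(z,\bar z_0)^{1/p_j}}\,U_jw_j\Bigr)_{1\le j\le r}\Bigr)
\]
form a subgroup $\Gamma(H)$ of $\operatorname{Aut}(H)$ \cite{Y}. It preserves $M$ and is transitive on $M$.

Throughout, $H$ and $H'$ are Hua domains of the same dimension $n$, and primes mark the data of $H'$. Ahn, Byun and Park \cite{ABP} found $\operatorname{Aut}(H)$ for $r=1$ and classical $\Omega$. The general result is the first main theorem of Tu and Wang \cite{TW}.

\begin{thm}[Tu--Wang]\label{bihol}
Let $H,H'$ be in standard form and let $f:H\to H'$ be biholomorphic. Then $d=d'$, $r=r'$, and there are $\Phi\in\Gamma(H')$ and a permutation $\sigma$, with $n_{\sigma(k)}=n'_k$ and $p_{\sigma(k)}=p'_k$ for all $k$, such that
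\begin{equation}\label{form}
\Phi\circ f(z,w)=(Az,\,U_1w_{\sigma(1)},\dots,U_rw_{\sigma(r)}).
\end{equation}
Here $A$ is a linear isomorphism with $A\Omega=\Omega'$, and the $U_k$ are unitary.
\end{thm}

\begin{cor}\label{aut}
If $H$ is in standard form, each automorphism of $H$ is a permutation of blocks having equal $(n_j,p_j)$, followed by an element of $\Gamma(H)$.
\end{cor}

We turn to proper mappings. By Alexander's theorem \cite{A}, the proper holomorphic self-mappings of a ball of dimension at least two are automorphisms. Dini and Primicerio \cite{DP} treated ellipsoids with integer exponents under a codimension condition. For Hua domains the condition concerns
\[
Z=\{w=0\}\cup\bigcup_{p_j\ne1}\{w_j=0\}\subset\C^n .
\]

\begin{thm}[Tu--Wang]\label{proper}
Suppose that $Z$ and $Z'$ have codimension at least $2$. Then every proper holomorphic mapping $f:H\to H'$ is biholomorphic.
\end{thm}

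\begin{cor}\label{self}
If $H$ is in standard form and $\operatorname{codim}Z\ge2$, then every proper holomorphic self-mapping of $H$ has the form given in Corollary \ref{aut}.
\end{cor}

The hypothesis in \cite{TW} is that $bH\cap Z$, written there as $b_1H\cup(b\Omega\times\{0\})$, lies in an analytic set of codimension at least $2$, and likewise for $H'$. The two hypotheses are equivalent. Indeed, if $Z$ contains a linear hyperplane, then $bH\cap Z$ contains the boundary of a nonempty bounded open subset of that hyperplane, and so has Hausdorff dimension at least $2n-3$.

\medskip
\noindent\textbf{Outline and relation to earlier work.}
We keep the overall plan of \cite{TW}. The mapping is first extended past the boundary. A biholomorphism is then shown to preserve the base, so that Cartan's theorem applies, and a proper mapping is shown to be unbranched. Related results for other Hartogs domains appear in \cite{BT,Se}. The simplifications are the following.

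\begin{enumerate}
\item In \cite{TW}, the base is recovered by locating all boundary points that are not strongly pseudoconvex, with the help of the Wong--Rosay theorem, and by an induction over strata. The ball is treated separately. We instead transport the rotation field of $H$ to $H'$. If it were not tangent to the base, some $1-N'^{\,1/p'_j}$ would be a Hermitian form, which the standard form forbids (Lemma \ref{field}).
\item In \cite{TW}, linear mappings are handled by a block-by-block matrix elimination for ellipsoids. We read off the identity $P=P'\circ D$ from the slices $w=\text{const}$, and it determines the blocks at once (Lemma \ref{linear}).
\item Strong pseudoconvexity is seen from the function $P/N$, with no expansion of the Bergman kernel. One use of the maximum principle replaces the dimension count for the boundary of the branch locus.
\end{enumerate}

Several ideas are borrowed. Proposition \ref{ext} and the idea of its proof are due to Bell \cite{B1}. The Hopf lemma argument in Lemma \ref{jac} is classical; see Pinchuk \cite{Pi} and Forn\ae ss \cite{F}. We prove both statements in full. Decomposing vector fields under a circle or torus action goes back to H.~Cartan, and underlies the work of Kaup and Upmeier \cite{KU} and Sunada \cite{Su}, whose theorems we do not need. The maximum principle on a branch locus is also used in \cite{J}.

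\section{Preliminaries}

The domain $\Omega$ is bounded, convex and circular. We use the following standard properties of its generic norm \cite{L}.
\begin{itemize}
\item[(N1)] $N$ is positive and real analytic on $\Omega$, $N(e^{i\theta}z)=N(z)$, $N(0)=1$, and $N\to0$ at $b\Omega$. The function $-\log N$, a potential for a multiple of the Bergman metric, is strictly plurisubharmonic.
\item[(N2)] If $A:\Omega\to\Omega'$ is a linear isomorphism, then $N'\circ A=N$. For the unit ball, $N(z)=1-\|z\|^2$.
\end{itemize}
The function $\lambda\mapsto-\log N(\lambda z)$ is subharmonic and radial, so $N(\lambda z)\ge N(z)$ for $|\lambda|\le1$. Hence $N(\Omega)=(0,1]$, and both $H$ and $\overline H$ are invariant under $(z,w)\mapsto(\lambda z,\mu w)$ for $|\lambda|,|\mu|\le1$. Moreover,
\begin{equation}\label{star}
t\overline H\subset H\qquad(0<t<1).
\end{equation}
For points with $w=0$ this is the convexity of $\Omega$. For the other points of $\overline H$ we have $z\in\Omega$ and $P(tw)<P(w)\le N(z)\le N(tz)$.

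\subsection{Extension past the boundary}

A proper holomorphic mapping $f:H\to H'$ has finite fibres, and is an $m$-sheeted covering over the complement of a proper analytic set $B\subset H'$ \cite[Ch.~15]{R}. We also recall that a square-integrable holomorphic function on $H'\setminus B$ extends holomorphically to $H'$ \cite{B2}.

\begin{prop}[Bell]\label{ext}
A proper holomorphic mapping $f:H\to H'$ extends holomorphically to a neighbourhood of $\overline H$.
\end{prop}

\begin{proof}
Let $u=\det df$. Fix a component $f_j$ and an integer $l\ge0$, and put $F=uf_j^{\,l}\in L^2(H)$. For a polynomial $q$, define $Tq(y)=\sum_{f(x)=y}q(x)/u(x)$ on $H'\setminus B$. By a change of variables, $\int|Tq|^2\le m\int_H|q|^2$, so $Tq$ is holomorphic on $H'$. The same change of variables gives
\[
\int_E Tq\cdot\bar y_j^{\,l}=\int_{f^{-1}(E)}q\,\overline F\qquad\text{for open }E\subset H'.
\]
For $E=H'$ and $E=\frac12H'$, only the homogeneous part of $Tq$ of degree $l$ contributes to the left side. So these two integrals differ by the factor $c=2^{2n+2l}$:
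\[
\int_Hq\,\overline F=c\int_{f^{-1}(\frac12H')}q\,\overline F .
\]
By \eqref{star} and properness, $f^{-1}(\frac12H')\subset tH$ for some $t<1$ that does not depend on $j$ or $l$. Let $F=\sum F_k$ be the homogeneous expansion, and take $q=F_k$. With norms in $L^2(H)$, orthogonality and the Cauchy--Schwarz inequality give
\[
\|F_k\|^2\le c\,t^{n+k}\|F_k\|\,\|F\|.
\]
Fix $s\in(1,1/t)$. Then $\|F_k\|_{L^2(sH)}=s^{n+k}\|F_k\|=O((st)^k)$, so $F$ extends holomorphically to $sH\supset\overline H$.

Thus $f_j=(uf_j)/u$ is meromorphic on $sH$, and $uf_j^{\,l}$ is holomorphic there for every $l$. Write a germ of $f_j$ as a fraction in lowest terms. Every power of the denominator divides the nonzero germ of $u$, so the denominator is a unit.
\end{proof}

We denote the extension by $f$ as well. By properness, $f(bH)\subset bH'$.

\subsection{The boundary of a Hua domain}

Write $\partial\phi\cdot\xi=\sum_i\xi_i\,\partial\phi/\partial x_i$, and let $\mathcal L\phi$ denote the Levi form of $\phi$. For $w_j\ne0$, the complex Hessian of $\|w_j\|^{2p}$ is positive definite: its eigenvalues lie among $p\|w_j\|^{2p-2}$ and $p^2\|w_j\|^{2p-2}$. On the other hand, $|\zeta|^{2p}$ is $C^2$ with positive Laplacian at $0\in\C$ only if $p=1$. Therefore
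\begin{equation}\label{bad}
P\text{ is $C^2$ and strictly plurisubharmonic near }w
\iff w\notin\bigcup_{p_j\ne1}\{w_j=0\}.
\end{equation}

\begin{lem}\label{jac}
Let $f:H\to H'$ be proper and holomorphic. If $x\in bH\setminus Z$ and $f(x)\notin Z'$, then $df_x$ is invertible.
\end{lem}

\begin{proof}
On $\Omega\times\C^{|\mathbf n|}$ put
\[
\rho=\frac PN-1=\sum_j e^{\phi_j}-1,\qquad \phi_j=p_j\log\|w_j\|^2-\log N(z).
\]
Each summand is plurisubharmonic, and is real analytic off $Z$. We claim that $\rho$ is strictly plurisubharmonic off $Z$. Suppose $\mathcal L\rho$ vanishes there on a vector $(\xi,\eta)\in\C^d\times\C^{|\mathbf n|}$. Choose $j$ with $w_j\neq0$. Since $\mathcal L e^{\phi_j}\ge e^{\phi_j}\mathcal L(-\log N)$, we get $\xi=0$. Then $\mathcal LP(\eta)=0$, so $\eta=0$ by \eqref{bad}.

Boundary points outside $Z$ have $z\in\Omega$, and $d\rho\ne0$ at such points, as one sees by scaling $w$. So $\rho$ is a smooth defining function for $H$ near $x$. The function $\psi=\rho'\circ f$ is smooth and plurisubharmonic near $x$, negative on $H$ and zero on $bH$. Thus $\psi=h\rho$ with $h$ smooth, and $h(x)\ne0$ by the Hopf lemma.

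Let $df_x(v)=0$. Then $\partial\psi\cdot v=0$ and $\mathcal L\psi(v)=0$ at $x$. The first equation gives $\partial\rho\cdot v=0$. The second then reads $h(x)\mathcal L\rho(v)=0$, so $v=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{field}
Let $H$ be in standard form, and let $X$ be a holomorphic vector field near $\overline H$. Suppose that for each $y\in\overline H$ there is a smooth curve $c:\mathbb R\to\overline H$ with $c(0)=y$ and $\dot c(0)=X(y)$. Then $X(0)\in\C^d\times\{0\}$.
\end{lem}

\begin{proof}
Fix $j$ and a unit vector $v$ in the $j$-th block of $\C^{|\mathbf n|}$. Let $a(z,\zeta)\in\C^d$ be the $z$-component of $X(z,\zeta v)$, and let $b(z,\zeta)$ be the inner product of its $w$-component with $v$. We must show that $\beta:=\overline{b(0,0)}$ is zero.

Put $R=N^{1/p_j}$. Let $z\in\Omega$ and $|\zeta|^2=R(z)$, so that $y=(z,\zeta v)\in\overline H$. The smooth function $|\langle w,v\rangle|^2-R(z)$ is at most $0$ on $\overline H\cap(\Omega\times\C^{|\mathbf n|})$, and it vanishes at $y$. Its derivative along the curve through $y$ is therefore zero:
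\[
\Re\bigl[\bar\zeta\,b(z,\zeta)-\partial R(z)\cdot a(z,\zeta)\bigr]=0 .
\]
Replace $(z,\zeta)$ by $(\lambda z,\mu\zeta)$ with $|\lambda|=|\mu|=1$. Since $\partial R(\lambda z)=\lambda^{-1}\partial R(z)$, the function
\[
\mu^{-1}\bar\zeta\,b(\lambda z,\mu\zeta)-\lambda^{-1}\partial R(z)\cdot a(\lambda z,\mu\zeta)
\]
is purely imaginary on the torus. Here $a(\lambda z,\mu\zeta)$ and $b(\lambda z,\mu\zeta)$ are holomorphic in $(\lambda,\mu)$ near the closed bidisc, so we may expand them in power series. Let $\gamma\zeta^2$ be the $\zeta^2$ term in the Taylor series of $b$. Let $\zeta Lz$, with $L$ a matrix, be the term of $a$ that is bilinear in $(z,\zeta)$. The Fourier coefficients of $\lambda^0\mu^{-1}$ and $\lambda^0\mu^{1}$ are, respectively,
\[
\bar\zeta\bar\beta\qquad\text{and}\qquad \zeta\bigl(\gamma R(z)-\partial R(z)\cdot Lz\bigr).
\]
The second is minus the conjugate of the first, so $\partial R(z)\cdot Lz=\beta+\gamma R(z)$. Setting $z=0$ gives $\gamma=-\beta$. Hence
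\begin{equation}\label{euler}
\partial R(z)\cdot Lz=\beta\,(1-R(z))\qquad(z\in\Omega).
\end{equation}

By (N1), near $0$ we have $1-R=Q_1+Q_2+\cdots$, where $Q_k$ has bidegree $(k,k)$ in $(z,\bar z)$ and $Q_1$ is a positive definite Hermitian form. Equation \eqref{euler} says that
\[
\partial Q_k\cdot Lz=-\beta Q_k\qquad\text{for all }k.
\]
For $k=1$, this means that $(L+\beta I)z$ is $Q_1$-orthogonal to $z$ for every $z$, so $L=-\beta I$. Euler's identity now gives $\beta(k-1)Q_k=0$ for all $k$.

Suppose $\beta\ne0$. Then $N^{1/p_j}=1-Q_1$ near $0$, and hence on $\Omega$. As $N$ is positive on $\Omega$ and tends to $0$ at $b\Omega$, we get $\Omega=\{Q_1<1\}$. So $\Omega$ has rank one, and (N2) gives $N=1-Q_1$, whence $p_j=1$. This contradicts the standard form.
\end{proof}

\subsection{Linear isomorphisms}

\begin{lem}\label{linear}
Let $H,H'$ be in standard form, and let $\Lambda:H\to H'$ be a linear isomorphism with $\Lambda(M)=M'$. Then $d=d'$, $r=r'$, and $\Lambda$ has the form of the right side of \eqref{form}, with $\sigma$, $A$ and $U_k$ as in Theorem \ref{bihol}.
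\end{lem}

\begin{proof}
We have $\Lambda(z,w)=(Az+Cw,Dw)$, with $A$ and $D$ invertible and $A\Omega=\Omega'$. For $P(w)<1$, the slice $\{z:N(z)>P(w)\}$ is nonempty, bounded and symmetric about $0$. The map $z\mapsto Az+Cw$ carries it onto $\{N'>P'(Dw)\}$, which is also symmetric about $0$. A nonempty bounded set has at most one centre of symmetry, so $C=0$.

By (N2), it follows that $\{N>P(w)\}=\{N>P'(Dw)\}$. Taking the infimum of $N$ over this set gives $P(w)=P'(Dw)$ whenever $P(w)<1$. Replace $w$ by $tw$ with $t>0$ small, and compare powers of $t$. For every $p$ and every $w$ we obtain
\begin{equation}\label{powers}
\sum_{p_j=p}\|w_j\|^{2p}=\sum_{p'_k=p}\|(Dw)_k\|^{2p}.
\end{equation}
In particular, $P=P'\circ D$ everywhere.

Put $Y_j=\{w_j=0\}$. By \eqref{bad}, $D$ maps $\bigcup_{p_j\ne1}Y_j$ onto $\bigcup_{p'_k\ne1}Y'_k$, so it matches the irreducible components of these two sets. By \eqref{powers} with $p=1$, a remaining block exists on one side exactly when one exists on the other, and $D$ matches the corresponding subspaces too. Thus $r=r'$ and $DY_{\sigma(k)}=Y'_k$ for some permutation $\sigma$. This means that $(Dw)_k=U_kw_{\sigma(k)}$ with $U_k$ invertible.

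On the block $\sigma(k)$, the identity $P=P'\circ D$ reads $\|v\|^{2p_{\sigma(k)}}=\|U_kv\|^{2p'_k}$. So $p_{\sigma(k)}=p'_k$ and $U_k$ is unitary.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{bihol}]
By Proposition \ref{ext}, $f$ and $f^{-1}$ extend holomorphically past the boundaries. By continuity, the extensions are mutually inverse on the closures. So
\[
X(y)=df_x(ix),\qquad x=f^{-1}(y),
\]
is a holomorphic vector field near $\overline{H'}$. For $y\in\overline{H'}$, the curve $\theta\mapsto f(e^{i\theta}x)$ lies in $\overline{H'}$ and passes through $y$ with velocity $X(y)$. By Lemma \ref{field}, $X$ is tangent to $M'$ at $0$. The same argument applies to $\Phi\circ f$ for each $\Phi\in\Gamma(H')$, and the field of $\Phi\circ f$ is $\Phi_*X$. Since $\Gamma(H')$ acts transitively on $M'$, the field $X$ is tangent to $M'$ at every point of $M'$.

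Thus $x\mapsto ix$, and hence also $x\mapsto-x$, is tangent to the closed complex submanifold $f^{-1}(M')$ of $H$. This submanifold is therefore invariant under $x\mapsto e^{-t}x$ for $t\ge0$, so it contains $0$. We have shown that every biholomorphism $f:H\to H'$ satisfies $f(0)\in M'$. Applying this to $f\circ\Psi$ for all $\Psi\in\Gamma(H)$ gives $f(M)\subset M'$. By symmetry, $f(M)=M'$.

Choose $\Phi\in\Gamma(H')$ with $\Phi(f(0))=0$. By Cartan's theorem \cite[Ch.~2]{R}, a biholomorphism between bounded circular domains that fixes the origin is linear. So Lemma \ref{linear} applies to $\Phi\circ f$ and gives \eqref{form}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aut}]
Take $H'=H$ in Theorem \ref{bihol}, and note that the mapping $(z,w)\mapsto(Az,U_1w_1,\dots,U_rw_r)$ belongs to the group $\Gamma(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
Extend $f$ by Proposition \ref{ext}. Suppose that $S=\{x\in H:\det df_x=0\}$ is nonempty. Then $S$ has pure dimension $n-1\ge1$. Since $f$ has finite fibres, $H\cap(Z\cup f^{-1}(Z'))$ has dimension at most $n-2$. So there is $x_0\in S$ with $x_0\notin Z$ and $f(x_0)\notin Z'$.

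Choose polynomials $q$ and $q'$ that vanish on $Z$ and $Z'$ respectively, such that $G=q\cdot(q'\circ f)$ is nonzero at $x_0$. By Lemma \ref{jac}, $G$ vanishes on $\overline S\cap bH$. The maximum principle on the analytic set $S$ \cite{C} gives
\[
|G(x_0)|\le\max_{\overline S\cap bH}|G|=0,
\]
a contradiction.

Hence $f$ is a proper local biholomorphism, and so a covering. The domain $H'$ is starlike by \eqref{star}, hence simply connected. Therefore $f$ is biholomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{self}]
Apply Theorem \ref{proper} and then Corollary \ref{aut}.
\end{proof}

\noindent\textbf{Remark.} In Theorem \ref{proper}, either domain may be replaced by the unit ball of dimension $n\ge2$. For that domain, use $\rho(x)=\|x\|^2-1$ and $Z=\emptyset$ in Lemma \ref{jac} and in the proof above.

\end{document}
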